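\documentclass[aps,prd,preprint,nofootinbib]{revtex4-1}
\usepackage{amssymb,amsmath}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\del}{\partial}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\dk}{\del\!\cdot\! k}
\newcommand{\kd}{k\!\cdot\!\del}
\newcommand{\hd}{\hat{\delta}_\rho}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Exact Residual Symmetries and Cosmological Ward Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper we determine which spatial diffeomorphisms survive gauge fixing in the quantum theory of cosmological perturbations. In the $\zeta$-gauge, the dilatation is the only spontaneously broken one that needs no field dependent correction. We show that this is a property of the gauge. For any homogeneous and isotropic gauge condition whose linearization is local and complete, the field independent residual diffeomorphisms form one of six Lie algebras, and each of the six occurs in a local elliptic gauge. The maximal ones are the conformal algebra, for $\del_j(e^{3\zeta}\gamma_{ij})=0$, and the 15-dimensional projective algebra, for $\del_j(h^{3/4}h^{ij})=0$. They leave the complete action invariant, ghosts included, and they act on correlation functions by linear differential operators at every loop order. The other residual diffeomorphisms need field dependent parameters. These also turn out to be symmetries of the path integral, because their Jacobian cancels against that of the ghosts. Under the usual infrared assumptions, the conformal gauge gives a closed consistency relation at first order in the soft momentum, for hard scalars and gravitons alike.
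\end{abstract}

\maketitle

\section{Introduction}

Primordial correlation functions are among the few predictions of quantized gravity that can be compared with data. They are computed in perturbation theory, and beyond the tree level the calculations quickly become difficult. Statements that follow from symmetry are therefore valuable. The best known is the consistency relation of Maldacena \cite{mal}, which reflects the invariance of the gauge fixed theory under a spatial dilatation. The same symmetry underlies recent work on loop corrections to the soft power spectrum \cite{ema}.

When gravitons are ignored, the dilatation belongs to a conformal group of residual symmetries, which also fixes the term linear in the soft momentum \cite{cns,hhk1}. Gravitons spoil this picture, since a special conformal transformation does not keep them transverse. Hinterbichler, Hui and Khoury \cite{hhk2} restored transversality by a compensating diffeomorphism, a nonlocal series in the graviton field, and found an infinite tower of residual transformations of this type. Later work has either dropped the compensator or carried it along. The one-particle irreducible conformal relations of \cite{ghn} omit it and require graviton exchange to be subdominant. The identities of \cite{kst} keep it and so mix correlators with different numbers of fields. The master identity of \cite{bk} is derived at tree level, and the all-order Slavnov-Taylor identity of \cite{bq} involves sources for composite operators.

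Kaya \cite{kaya} examined these symmetries in the phase space path integral, with the Faddeev-Popov ghosts included. He showed that the dilatation is a symmetry of the complete action in the $\zeta$-gauge and derived the consistency relation from its charge. He concluded that the field dependent transformations are not symmetries in this formalism, as they preserve neither the measure nor the ghost action. He asked whether they could be accommodated after all, and whether other variables or gauge conditions would allow different residual symmetries.

In this paper we answer both questions. We first give a gauge in which all ten conformal transformations are exact and field independent in the presence of gravitons. It agrees with the standard gauge at linear order, so the free theory is unchanged. We give a second gauge with fifteen such symmetries, to be compared with the seven (translations, rotations and the dilatation) of the $\zeta$-gauge. We then prove that these results are optimal, by classifying the field independent residual symmetries of all homogeneous and isotropic gauges whose linearization is local and complete. Finally, we extend each field dependent transformation to the ghosts so that both the action and the measure are invariant. Hence the whole tower of \cite{hhk2} survives in the path integral of \cite{kaya}.

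The classification is a theorem about smooth vector fields. The statements about the path integral hold order by order in dimensionally regularized perturbation theory, and the Ward identities are derived at finite radius, without fall-off conditions. Turning them into a soft limit requires two infrared assumptions, which are also needed for the dilatation. We state these in Section \ref{s5} and do not prove them.

\section{The Noether Current}\label{s2}

We consider Einstein gravity with a minimally coupled scalar. In terms of the lapse $N$, the shift $N^i$ and the spatial metric $h_{ij}$, the action is
\be\label{act}
S_{EH}=\int d^4x\,L,\qquad L=\Pi^{ij}\dot h_{ij}+P_\phi\dot\phi-N\Phi-N^i\Phi_i .
\ee
The Hamiltonian constraint $\Phi$ is a scalar density built from the canonical variables. The momentum constraint $\Phi_i$ is characterized by the identity
\be\label{mom}
\Pi^{ij}\Lie_kh_{ij}+P_\phi\Lie_k\phi=k^i\Phi_i+2\del_i\left(\Pi^{ij}h_{jl}k^l\right),
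\ee
where $k^i$ is any vector field and $\Lie_k$ is the spatial Lie derivative. A spatial diffeomorphism $k^i(t,\vec x)$ acts by
\be\label{dif}
\delta_kN^i=\Lie_kN^i+\dot k^i,\qquad \delta_kX=\Lie_kX\quad\textrm{for every other field }X,
\ee
the momenta being densities of weight one. These variations obey $[\delta_k,\delta_l]=-\delta_{[k,l]}$. Applying \eqref{mom} to the terms that contain $\dot k^i$ gives
\be\label{dL}
\delta_kL=\del_i\left(k^iL+2\Pi^{ij}h_{jl}\dot k^l\right).
\ee
Thus the action is strictly invariant when $k$ has compact support.

Suppose that $k$ is time independent and that $\delta_k$ extends to a local symmetry of the gauge fixed action $S$. Following \cite{as,kaya}, one multiplies all variations by a function $\rho$ of compact support and reads off the current from $\delta S=-\int\rho\,\del_\mu J^\mu$. The gauge fixing and ghost terms used below have no time derivatives, so $J^0$ is the left hand side of \eqref{mom}. On the constraint surface, the charge in a region $V$ is then the flux
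\be\label{charge}
Q_V[k]=2\oint_{\del V}dS_i\,\Pi^{ij}h_{jl}k^l .
\ee
This is the surface charge found in \cite{kaya} for the dilatation, and it applies to each symmetry of the next section. Some of those vector fields grow quadratically. We will not look for boundary conditions that make \eqref{charge} converge, and will instead keep the function $\rho$ in the Ward identities.

\section{Gauge Fixing and the Field Independent Residual Symmetries}\label{s3}

We fix the time slicing by $\phi=\phi_B(t)$, where $\phi_B$ is the background scalar, and write
\be\label{par}
h_{ij}=a(t)^2g_{ij},\qquad g_{ij}=e^{2\zeta}\left(e^\gamma\right)_{ij},\qquad \gamma_{ii}=0,\qquad g=\det g_{ij}.
\ee
The inverse of $g_{ij}$ is $g^{ij}$, and all other indices are moved with $\delta_{ij}$. The spatial coordinates are fixed by conditions $G^i=0$ that hold on the background. We call a smooth, field independent vector field $k$ an {\it exact residual symmetry} if, for all configurations,
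\be\label{def}
\delta_kG=\Lambda_kG,
\ee
where $\Lambda_k$ is a linear operator, which may depend on the fields. This is the condition under which the variation of a gauge fixing term $\int\lambda_iG^i$ can be absorbed by the multiplier. The exact residual symmetries form a Lie algebra $\fg$, since $\delta_k\delta_lG=(\delta_k\Lambda_l+\Lambda_l\Lambda_k)G$.

Let us begin with the conformal Killing vectors. They are sums of a translation, a rotation, a dilatation and a special conformal transformation $2(b\cdot x)x^i-x^2b^i$. They satisfy
\be\label{ckv}
\del_ik_j=\tfrac13\delta_{ij}\,\dk+\omega_{ij},\qquad \del_j(\dk)=6b_j,\qquad \del_j\omega_{il}=2(b_i\delta_{jl}-b_l\delta_{ij}),
\ee
with $\omega$ antisymmetric. In matrix notation $\delta_kg=\kd g+\frac23(\dk)g+[\omega,g]$ for the matrix $g_{ij}$, and so
\be\label{dz}
\delta_k\zeta=\kd\zeta+\tfrac13\dk,\qquad \delta_k\gamma=\kd\gamma+[\omega,\gamma].
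\ee
We say that a symmetric traceless field $\chi_{ij}$ has weight $\Delta$ if
\be\label{dchi}
\delta_k\chi=\kd\chi+\tfrac{\Delta}{3}(\dk)\chi+[\omega,\chi].
\ee
Take $G_i=\del_j\chi_{ij}$. In the divergence of \eqref{dchi} the two terms of the form $\omega_{jl}\del_l\chi_{ij}$ cancel. By \eqref{ckv}, the derivative of $\dk$ gives $2\Delta\chi_{ij}b_j$, and the derivatives of $\omega$ give $-2\chi_{ij}b_j$ and $-4\chi_{ij}b_j$. Therefore
\be\label{dG1}
\delta_kG_i=\kd G_i+\tfrac{\Delta+1}{3}(\dk)G_i+\omega_{il}G_l+2(\Delta-3)\chi_{ij}b_j .
\ee
The graviton $\gamma$ of \cite{mal,hhk2} has $\Delta=0$, and that of \cite{kaya}, the trace-free part of $h_{ij}$, has $\Delta=2$. In both cases the last term breaks the special conformal transformations. But \eqref{dz} shows that the weight can be changed at will by a power of $e^\zeta$. In the {\it conformal gauge}
\be\label{cg}
\del_j\chi_{ij}=0,\qquad \chi_{ij}\equiv e^{3\zeta}\gamma_{ij},
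\ee
all ten conformal transformations are exact.\footnote{The special role of the weight three is York's conformal covariance of transverse traceless tensors \cite{york}. It was used for linear perturbations of conformally flat backgrounds in \cite{man}. Here the conformal factor is the fluctuating field $\zeta$ itself and the condition is nonlinear. In the variables of \cite{kaya}, one obtains the same symmetry by multiplying the graviton by $\sqrt{h_{ll}}$.}

A second family of gauges is $G^i=\del_j\sigma^{ij}$ with $\sigma^{ij}=f(g)g^{ij}$. With $w=2gf'/f$, an arbitrary vector field gives
\be\label{dsig}
\delta_k\sigma^{ij}=\kd\sigma^{ij}-\sigma^{lj}\del_lk^i-\sigma^{il}\del_lk^j+w(\dk)\sigma^{ij},
\ee
whose divergence is
\be\label{dG2}
\begin{split}
\delta_kG^i={}&\kd G^i-G^l\del_lk^i+w(\dk)G^i\\
&-\sigma^{jl}\del_j\del_lk^i+(w-1)\sigma^{ij}\del_j(\dk)+(\dk)\sigma^{ij}\del_jw .
\end{split}
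\ee
For constant $w$ the second line vanishes on all affine vector fields. This is the familiar affine covariance of the harmonic gauge, $w=1$, and of the Dirac gauge \cite{dirac}, $w=2/3$. For a projective vector field $k^i=(b\cdot x)x^i$ and constant $w$, the second line equals $(4w-6)\sigma^{ij}b_j$. Consequently the {\it projective gauge}
\be\label{pg}
\del_j\sigma^{ij}=0,\qquad \sigma^{ij}\equiv g^{3/4}g^{ij},
\ee
has the whole projective algebra $sl(4,\mathbb R)$ as exact residual symmetry.\footnote{Equivalently, the trace with $g^{jl}$ of the projective connection coefficients of Thomas \cite{thomas} vanishes. As far as we know, the gauges \eqref{cg} and \eqref{pg} have not been used before.}

The two families provide the following examples:
\be\label{tab}
\begin{array}{l|l|c}
\textrm{gauge condition}&\ \fg&\ \dim\fg\\ \hline
\del_j\left[(1+e^\zeta)\gamma_{ij}\right]=0&\ \textrm{Euclidean}&6\\
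\del_j\left[g_{ij}-\frac13\delta_{ij}g_{ll}\right]=0\ &\ \textrm{Euclidean and dilatation}\ &7\\
\del_j\left[e^{3\zeta}\gamma_{ij}\right]=0&\ \textrm{conformal, }so(4,1)&10\\
\del_j\left[(1+g)g^{ij}\right]=0&\ \textrm{volume preserving affine}\ &11\\
\del_j\left[g^{1/3}g^{ij}\right]=0&\ \textrm{affine}&12\\
\del_j\left[g^{3/4}g^{ij}\right]=0&\ \textrm{projective, }sl(4,\mathbb R)&15
\end{array}
\ee
The second row is the gauge of \cite{kaya}. So far we know that $\fg$ contains the listed algebra, and we will check equality below. Define the Faddeev-Popov operator by $M\xi=\delta_\xi G$, and let $M_0$ be its value on the background. In every row
\be\label{M0}
(M_0\xi)_i\propto\del^2\xi_i+(1-w_0)\,\del_i(\del\cdot\xi),
\ee
with $w_0=1$ in the fourth row, $w_0=3/2$ in the sixth and $w_0=2/3$ in the others. The symbol has eigenvalues proportional to $p^2$, $p^2$ and $(2-w_0)p^2$. All six gauges are therefore elliptic, and they can be reached order by order in perturbation theory.

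We now show that there are no other possibilities. Let $G$ be any set of conditions on the canonical variables, vanishing on the background, such that
\begin{itemize}
\item[(i)] $G$ is covariant under translations and rotations;
\item[(ii)] $M_0$ is a differential operator with constant coefficients, and $M_0\xi=0$ has no nonzero smooth solution of compact support.
\end{itemize}
The second requirement says that the linearized condition is local and leaves no local gauge freedom. The nonlinear terms of $G$ may be nonlocal and may contain the momenta. Our claim is that {\it under} (i) {\it and} (ii), {\it $\fg$ is one of the six algebras of vector fields listed in \eqref{tab}.} By (i), $\fg$ contains the Euclidean algebra and is mapped to itself by finite Euclidean motions. Evaluating \eqref{def} on the background gives $M_0k=0$ for all $k\in\fg$. Only these facts and (ii) will be used.

First, some $3\times3$ minor $\mathcal D(p)$ of the polynomial matrix $M_0(p)$ is not identically zero. Otherwise there would be a nonzero polynomial vector with $M_0(p)v(p)=0$, and $v(\del)$ applied to a test function would violate (ii). Multiplying the corresponding three equations by the adjugate matrix, we get the scalar equation
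\be\label{scalar}
\mathcal D(\del)\,k^i=0\qquad\textrm{for all }k\in\fg .
\ee

Second, we need an algebraic fact. It is a special case of Cartan's classification of transitive Lie algebras of vector fields \cite{ss}, and the proof is short. Let $\fa=\oplus_{n\ge0}\fa_n$ be a Lie algebra of polynomial vector fields that contains the Euclidean algebra, where $\fa_n$ is homogeneous of degree $n$. Then {\it either $\fa$ is one of the six algebras, or it contains all the fields}
\be\label{waves}
(p\cdot x)^m\,v^i,\qquad p\cdot v=0,\qquad m=0,1,2,\dots
\ee
Indeed, each $\fa_n$ is rotation invariant and $\del_i\fa_n\subset\fa_{n-1}$. The linear fields decompose into spins $0$, $1$ and $2$, each occurring once, so $\fa_1$ is $so(3)$, $so(3)\oplus\mathbb R$, $sl(3)$ or $gl(3)$.

In the first two cases, all derivatives of order $n-1$ of a field $k\in\fa_n$ are conformal Killing vectors, and by homogeneity so is $k$. By Liouville's theorem $\fa_n=0$ for $n>2$, and $\fa_2$ is either zero or consists of the three special conformal transformations. The derivatives of the latter produce the dilatation. This gives the first three algebras.

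In the other two cases $\fa$ is invariant under $SL(3)$. The quadratic fields split into two inequivalent irreducible representations of this group, the 15 divergence-free fields and the three fields $(b\cdot x)x^i$. Suppose that $\fa_2$ contains the former. With coordinates $(x,y,z)$ it then contains $y^2\del_z$ and $yz\del_x$, and
\be
[\,y^m\del_z,\;yz\,\del_x\,]=y^{m+1}\del_x .
\ee
Rotations and induction on $m$ give all the fields \eqref{waves}. Otherwise $\fa_2$ is zero or consists of the projective fields, whose derivatives produce the dilatation. In either case a field $k\in\fa_3$ obeys $\del_lk^i=x^iB_l(x)$ for some linear functions $B_l$. Euler's identity gives $3k^i=x^iB$ with $B=x^lB_l$, and differentiating again shows that $\delta^i_lB=x^i(3B_l-\del_lB)$. The matrix on the right has rank at most one, so $B=0$. Hence $\fa_3=0$, all higher $\fa_n$ vanish, and we obtain the last three algebras.

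Third, we apply this fact to $\fg$. Let $\fa_n$ consist of the Taylor terms of degree $n$ of those $k\in\fg$ which are $O(|x|^n)$ at the origin. This defines a graded Lie algebra containing the Euclidean one. Let $\mathcal D_m$ be the part of $\mathcal D$ of highest degree $m$. The lowest order term of \eqref{scalar} shows that $\mathcal D_m(\del)$ annihilates every component of every element of $\fa$. Since $\mathcal D_m(\del)(p\cdot x)^m=m!\,\mathcal D_m(p)$ is nonzero for some $p$, the algebra $\fa$ cannot contain all the fields \eqref{waves}. So it is one of the six, and $\fa_3=0$. This means that the third derivatives of $k\in\fg$ at the origin are fixed linear functions of $k$ and its first two derivatives there. By translation invariance, the same relations hold at every point. They form a closed first order linear system for $(k,\del k,\del\del k)$, and integrating it along rays shows that $k$ is determined by these data at the origin. Thus $\fg$ is finite dimensional.

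Finally, the commuting operators $\del_i$ act on $\fg$ with a finite joint spectrum in $\mathbb C^3$. This spectrum is rotation invariant and so consists of the origin alone. The $\del_i$ are therefore nilpotent on $\fg$, and all its elements are polynomials. Their terms of highest degree form a second graded algebra $\fa'$. It is finite dimensional, so it is again one of the six. The affine elements of $\fg$ are exactly $\fa'_0\oplus\fa'_1$, because $\fg$ contains the constants. Each element of $\fa'_2$ is completed to an element of $\fg$ by a linear field, which is unique modulo $\fa'_1$. This defines a rotation equivariant map from $\fa'_2$, which is zero or has spin $1$, to $gl(3)/\fa'_1$, which contains at most the spins $0$ and $2$. The map must vanish. Hence $\fg=\fa'$, and the claim is proved.

It is now easy to check that $\fg$ is no larger than stated in \eqref{tab}. The conformal and projective algebras are maximal in the list. In the fifth row the projective fields fail because $4w-6\neq0$. In the fourth row, take $g_{ij}=\mathrm{diag}\left(\frac{1+g}{2},\frac{2g}{1+g},1\right)$ with a nonconstant function $g(x^1)$. Then $G^i=0$, while the dilatation gives $\delta G^1=6\,\del_1w\neq0$. In the first two rows, a shear $k_i=\tau_{ij}x_j$ with $\tau$ symmetric and traceless fails at $\gamma=0$, where $\delta G_i$ equals $2\tau_{ij}\del_je^\zeta$ and $2\tau_{ij}\del_je^{2\zeta}$ respectively. In the second row the special conformal transformations fail by \eqref{dG1}. In the first row, take $(1+e^\zeta)\gamma_{ij}$ equal to a constant matrix $C_{ij}$. The dilatation then gives $\delta G_i=C_{ij}\del_j[e^\zeta/(1+e^\zeta)]$, which is nonzero in general.

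As a result, a gauge obeying (i) and (ii) has at most fifteen exact residual symmetries, and this bound is attained. No such gauge makes both a shear and a special conformal transformation exact, which is the counterpart for gauge conditions of Ogievetsky's theorem \cite{og}. Nor can a divergence-free quadratic field, or any polynomial field of higher degree, be exact. The tensor gradient symmetries and all the higher symmetries of \cite{hhk2} therefore need field dependent parameters in every such gauge.\footnote{Isotropy cannot be dropped. The axial gauge $G_i=g_{3i}-\delta_{3i}$ obeys (ii), and every field $k=(k^1,k^2,0)$ that is independent of $x^3$ gives $\delta_kG_i=\kd G_i+G_l\del_ik^l$.}

\section{Faddeev-Popov Determinant and the Field Dependent Symmetries}\label{s4}

We now turn to the path integral, in any of the gauges \eqref{tab} or in the gauge $\del_j\gamma_{ij}=0$ of \cite{mal}. As in \cite{kaya}, the measure contains the determinant of the Poisson brackets between the four constraints and the four gauge conditions. The bracket of $\phi-\phi_B$ with $\Phi_i$ is proportional to $\del_i\phi$, which vanishes on the gauge surface. The matrix is therefore block triangular, and its determinant is $\det(P_\phi/\sqrt h)\det M$. We absorb the time gauge and the first factor in
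\be
S_0=S_{EH}+\int d^4x\left[\mu\,(\phi-\phi_B)+\bar\eta\,\eta\,\frac{P_\phi}{\sqrt h}\right].
\ee
Here $\mu$ is a multiplier and $\eta,\bar\eta$ are ghosts. With $\eta$ a scalar and $\mu,\bar\eta$ densities, $S_0$ is invariant under all spatial diffeomorphisms of compact support. Let $X$ stand for the fields in $S_0$, and introduce the spatial ghosts through the odd nilpotent derivation
\be
sX=\delta_cX,\qquad sc^i=c^j\del_jc^i,\qquad s\bar c_i=\lambda_i,\qquad s\lambda_i=0 .
\ee
The complete action is
\be\label{S}
S=S_0+s\int d^4x\,\bar c_iG^i=S_0+\int d^4x\left[\lambda_iG^i-\bar c_i(Mc)^i\right].
\ee
For instance, in the projective gauge \eqref{dG2} gives the ghost term $\bar c_i\left[\sigma^{jl}\del_j\del_lc^i-\frac12\sigma^{ij}\del_j(\del\cdot c)\right]$ on $G=0$.

Both kinds of residual transformation solve an equation of the form
\be\label{MkL}
Mk=\Lambda G,
\ee
with $\Lambda$ a field independent differential operator. For $k\in\fg$ this is \eqref{def}, and $\Lambda$ can be read from \eqref{dG1} or \eqref{dG2}. For the other kind, let $k_0$ be any solution of $M_0k_0=0$ that is polynomial in $\vec x$, with arbitrary time dependence. Write $M=M_0+U$, where the coefficients of the differential operator $U$ vanish with the metric perturbation, and set
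\be\label{kh}
k[h]=\sum_{m\ge0}\left(-M_0^{-1}U\right)^mk_0 .
\ee
This formal power series solves \eqref{MkL} with $\Lambda=0$. Each term is well defined for smooth, rapidly decreasing perturbations. Indeed, $U$ maps smooth functions whose derivatives grow at most polynomially to rapidly decreasing ones, and convolution with the $1/r$ Green function of \eqref{M0} maps these back. In the $\zeta$-gauge, the fields \eqref{kh} generate the transformations of \cite{hhk2}.

To find how the ghosts should transform, we take a function $\rho(t,\vec x)$ of compact support and define a second odd derivation $\iota$ by\footnote{A shift of the ghost by a zero mode of $M$ is familiar from the ghost equation of Yang-Mills theory in the Landau gauge \cite{bps}, where the zero mode is constant. Field dependent residual transformations were treated as symmetries of the gauge fixed theory in \cite{as}. What we add is the explicit transformation and the cancellation of its Jacobian.}
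\be
\iota\,c=\rho k,\qquad \iota\,\lambda=-\Lambda^T(\rho\bar c),\qquad \iota X=\iota\,\bar c=0 ,
\ee
where $\Lambda^T$ is the formal transpose. From \eqref{S} and \eqref{MkL},
\be\label{iS}
\iota S=\int d^4x\,\bar c\cdot\left[M(\rho k)-\rho\Lambda G\right]=\int d^4x\,\bar c\cdot[M,\rho]\,k .
\ee
The anticommutator $\hd=s\iota+\iota s$ is an even transformation. Its action on the fields is
\be\label{hd}
\begin{aligned}
\hd X&=\delta_{\rho k}X,&\qquad \hd c&=[\rho k,c]+\rho\,sk,\\
\hd\bar c&=-\Lambda^T(\rho\bar c),&\qquad \hd\lambda&=-\Lambda^T(\rho\lambda).
\end{aligned}
\ee
The term $sk$ is present only when $k$ depends on the metric. Since $s^2=0$, we have $\iota sS=\iota sS_0=\delta_{\rho k}S_0=0$. Equation \eqref{iS} then gives
\be\label{B}
\hd S=B_\rho,\qquad B_\rho\equiv s\int d^4x\,\bar c\cdot[M,\rho]\,k .
\ee
Every term of $B_\rho$ contains a spatial derivative of $\rho$. For $\rho=1$, the complete action is thus invariant up to surface terms.

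It remains to compute the Jacobian, whose logarithm is the supertrace of the derivative of \eqref{hd} with respect to the fields. Let $E$ be the operator $\xi\mapsto\Lie_\xi h$ and let $k'=\delta k/\delta h$, so that $sk=k'Ec$. As $k$ depends only on $h_{ij}$, the operator $k'$ enters just two diagonal blocks. It contributes $E\rho k'$ to the block of $h_{ij}$, and $\rho k'E$ to the block of the anticommuting field $c$. Everything else on the diagonal is a differential operator. The supertrace is therefore
\be\label{jac}
\Tr\left(E\rho k'\right)-\Tr\left(\rho k'E\right)+\textrm{traces of differential operators}.
\ee
The first term is the Jacobian that was the obstacle in \cite{kaya}. At each order in the fields, the second term is the same loop integral with a shifted loop momentum, and the two cancel. The remaining traces are proportional to $\delta^3(0)$ and its derivatives, which vanish in dimensional regularization. This regularization also respects the two maximal symmetries. In $d$ spatial dimensions the coefficients $2(\Delta-3)$ and $4w-6$ found above become $2(\Delta-d)$ and $(d+1)w-(d+3)$, so one takes $\chi=e^{d\zeta}\gamma$ and $w=(d+3)/(d+1)$.

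The measure is thus invariant, and a change of variables gives the Ward identity
\be\label{ward}
\langle\hd O\rangle=-i\,\langle B_\rho\,O\rangle .
\ee
In the in-in path integral one transforms the branch that carries $O$, with $\rho$ vanishing at the initial and return times. If $\rho=1$ for $r<r_0$ near the time of $O$, and $O$ lies in this region, the left hand side is the undeformed variation $\langle\delta_kO\rangle$. The integral defining $B_\rho$ at that time extends only over a shell outside $r_0$. We conclude that every $k\in\fg$, and every transformation \eqref{kh}, is a symmetry of the path integral in the same sense as the dilatation. The ghost term $sk$ removes both objections of \cite{kaya} at once.

\section{Perturbative Expansion and the Consistency Relations}\label{s5}

The advantage of a field independent symmetry appears when \eqref{ward} is written for correlation functions. We use the equal time representation of \cite{ghn,bk},
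\be
\langle O\rangle=\int Dh\,D\lambda\,D\bar c\,Dc\;|\Psi[h]|^2\,\exp\left(i\,s\!\int d^3x\,\bar c_iG^i\right)O[h],
\ee
where $\Psi$ is the normalized wave functional on the slice $\phi=\phi_B(t)$. The momentum constraint makes $\Psi$ invariant under diffeomorphisms of compact support. This is the only property of $S_0$ used above, so \eqref{ward} holds here as well, with a spatial integral in $B_\rho$.

Let $\varphi^A$ denote $(\zeta,\chi_{ij})$ in the conformal gauge and $\sigma^{ij}-\delta^{ij}$ in the projective gauge. In these variables the gauge condition is linear. Moreover, by \eqref{dz}, \eqref{dchi} and \eqref{dsig}, every $k\in\fg$ acts as
\be\label{aff}
\delta_k\varphi=u_k+T_k\varphi,
\ee
where $u_k$ is a fixed function and $T_k$ is a first order linear differential operator. Take $O=\exp\int J\cdot\varphi$ in \eqref{ward}, with $J$ supported in $r<r_0$, and write $\bar\varphi=\langle\varphi\rangle_J$ for the normalized mean field. Then
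\be\label{wJ}
\int d^3x\,J\cdot\left(u_k+T_k\bar\varphi\right)=-i\,\langle B_\rho\rangle_J .
\ee
Differentiating $n\ge2$ times at $J=0$ gives
\be\label{wn}
\sum_{a=1}^nT_k^{(a)}\,\langle\varphi(\vec x_1)\cdots\varphi(\vec x_n)\rangle_c=-i\,\langle B_\rho\;\varphi(\vec x_1)\cdots\varphi(\vec x_n)\rangle_c .
\ee
This identity holds for each of the ten or fifteen generators at every loop order, with gravitons and ghosts included. Its left hand side contains only the $n$-point function itself. For a special conformal transformation in the $\zeta$-gauge, it would instead contain the series of nonlocal composite operators generated by \eqref{kh}.

We now specialize to the conformal gauge, where $u_k=(\frac13\dk,0)$, and choose $a(t)$ so that $\langle\zeta\rangle=0$. Let $\Gamma[\bar\varphi]$ be the equal time effective action, with $J=\delta\Gamma/\delta\bar\varphi$. For a general source, \eqref{wJ} acquires further terms located at $r>r_0$. Our first infrared assumption is that, at fixed $\bar\varphi$, these terms and $\langle B_\rho\rangle_J$ give no contribution as $r_0\to\infty$. Then $\Gamma$ is invariant under \eqref{aff}. The connected $n$-point function $W_n[\bar\varphi]$ in the mean field $\bar\varphi$ is a sum of trees built from $\Gamma$. When no proper subset of its momenta sums to zero, it therefore transforms covariantly, and at $\bar\varphi=0$ we get
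\be\label{cov}
\int d^3x\,\tfrac13(\dk)\,\frac{\delta W_n}{\delta\bar\zeta(\vec x)}=\sum_aT^{(a)}_kW_n .
\ee
Isotropy forbids a $\zeta\chi$ propagator. The chain rule then gives, for a product $O$ of $n$ fields,
\be
\langle\zeta(\vec q)\,O\rangle_c=P_\zeta(q)F(\vec q),\qquad F(\vec q)=\int d^3x\,e^{-i\vec q\cdot\vec x}\,\frac{\delta W_n}{\delta\bar\zeta(\vec x)},
\ee
where $P_\zeta$ is the exact power spectrum. Our second assumption is that $F$ is differentiable at $\vec q=0$, with its value and gradient given by the first two moments of $\delta W_n/\delta\bar\zeta$. Assumptions of this kind are made in \cite{ghn,bk}. They can fail, for example when $\zeta$ does not become constant outside the horizon \cite{bk}.

The two moments are given by \eqref{cov}, for the dilatation and for the special conformal transformation with $\vec b=-i\vec q/2$. To write the result in momentum space, let $(u\wedge v)_{ij}=u_iv_j-v_iu_j$ and $\Sigma(A)\chi=[A,\chi]$. Substituting $x_l\to i\del/\del p_l$ and $\del_l\to ip_l$ in \eqref{dz} and \eqref{dchi}, we find
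\be\label{soft}
\frac{\langle\zeta(\vec q)\,O\rangle_c}{P_\zeta(q)}=-\sum_{a=1}^n\left[3-\Delta_a+\vec p_a\cdot\frac{\del}{\del\vec p_a}+\frac12\,q_j\mathcal K^{(a)}_j\right]\langle O\rangle_c+o(q),
\ee
\be
\mathcal K_j=2(3-\Delta)\frac{\del}{\del p_j}+2p_l\frac{\del^2}{\del p_l\del p_j}-p_j\frac{\del^2}{\del p_l\del p_l}-2\,\Sigma(e_j\wedge e_l)\frac{\del}{\del p_l}.
\ee
Here the correlators include their delta functions and $e_j$ are the unit vectors. For a hard $\zeta$ one sets $\Delta=0$ and $\Sigma=0$, and for a hard $\chi$ one sets $\Delta=3$. For scalars, \eqref{soft} has the form found in \cite{cns}. It now covers any number of hard gravitons, and no compensating term or graviton exchange has been neglected.

As a check, let us take $O=\chi(\vec p_1)\chi(\vec p_2)$. We regard the two-point function $C(\vec x-\vec y)$ as a matrix on symmetric traceless tensors. Its Fourier transform is $P_\gamma(K)\Theta(\vec K)$, where $\Theta$ projects on the helicities $\pm2$. Put $\vec X=(\vec x+\vec y)/2$ and $\vec r=\vec x-\vec y$. A special conformal transformation has $\omega=2\,b\wedge x$, and its rigid rotation $\omega(\vec X)$ drops out by isotropy. What remains is
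\be
\left(T_k^{(1)}+T_k^{(2)}\right)C=2(\vec b\cdot\vec X)\left(\vec r\cdot\del_r+6\right)C+\left\{\Sigma(b\wedge r),C\right\}.
\ee
With $\vec K=(\vec p_1-\vec p_2)/2$ and a prime for the removal of the delta function, \eqref{soft} becomes
\be\label{pre}
\frac{\langle\zeta\chi\chi\rangle'}{P_\zeta(q)}=\left(3P_\gamma-KP_\gamma'\right)\Theta+\frac12\left\{\Sigma(q\wedge e_l),\frac{\del(P_\gamma\Theta)}{\del K_l}\right\}+o(q).
\ee
Rotation covariance gives $K\,\del\Theta/\del K_l=[\Sigma(e_l\wedge\hat K),\Theta]$. With $A=\Sigma(q\wedge\hat K)$ one also has\footnote{Take $\hat K=e_3$ and $L_{ab}=\Sigma(e_a\wedge e_b)$. For $q=e_3$ both sides of \eqref{hel} vanish, because $L_{13}^2+L_{23}^2$ commutes with $\Theta$. For $q=e_1$ only $l=2$ contributes, and $A=L_{13}=[L_{12},L_{23}]$ connects adjacent helicities $m,m'$ only. The matrix element of the left hand side is $\frac{m+m'}{m-m'}(\Theta_{m'}-\Theta_m)A_{mm'}$. This equals $-3A_{mm'}$ if one of the two helicities is $\pm2$, and zero otherwise.}
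\be\label{hel}
\left\{\Sigma(q\wedge e_l),[\Sigma(e_l\wedge\hat K),\Theta]\right\}=-3\{A,\Theta\}.
\ee
Since $\Theta A\Theta=0$, we have $\Theta(\vec p_1)\Theta(\vec p_2)=\Theta-\{A,\Theta\}/2K+O(q^2)$. For $P_\gamma\propto K^{n_t-3}$, the prediction \eqref{pre} is therefore
\be\label{pred}
\langle\zeta\chi\chi\rangle'=P_\zeta(q)\left[(6-n_t)\,P_\gamma(K)\,\Theta(\vec p_1)\Theta(\vec p_2)+o(q)\right].
\ee

This can be compared with the slow-roll calculation of \cite{mal}, whose variables we denote by $\zeta_M$ and $\gamma_M$. The gauge \eqref{cg} is reached by a diffeomorphism of second order, which removes the longitudinal part of $3\zeta_M\gamma_M$. Up to cubic terms this gives
\be\label{map}
\chi=\gamma_M+3\left(\zeta_M\gamma_M\right)^{TT},\qquad \zeta=\zeta_M-\frac34\,\frac1{\del^2}\left(\gamma_{M\,ij}\,\del_i\del_j\zeta_M\right).
\ee
The tree level correlator $\langle\zeta_M\gamma_M\gamma_M\rangle'$ of \cite{mal} is proportional to
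\be
\frac{\Theta(\vec p_1)\Theta(\vec p_2)}{q^3p_1^3p_2^3}\left[\frac12\,q\left(p_1^2+p_2^2\right)+\frac{4p_1^2p_2^2}{q+p_1+p_2}+O(q^3)\right],
\ee
and its squeezed limit is $-n_tP_\zeta P_\gamma\Theta$. Using $p_1+p_2=2K+O(q^2)$ and $p_1p_2=K^2+O(q^2)$, the bracket is $2K^3+O(q^2)$. So this correlator supplies the term $-n_t$ of \eqref{pred}. The shift of $\chi$ in \eqref{map} adds $3P_\zeta(q)[P_\gamma(p_1)+P_\gamma(p_2)]\Theta(\vec p_1)\Theta(\vec p_2)$, which supplies the term $6$. The shift of $\zeta$ does not contribute at this order. The sum agrees with \eqref{pred} through first order in $q$. The agreement tests the weight of the graviton: for $\Delta\neq3$ only the first term of \eqref{pre} would change, and the two terms would not combine into a product of projectors.

\section{Conclusions}

In this paper we have determined the residual spatial symmetries that are available to cosmological perturbation theory. Under the assumptions (i) and (ii), the field independent ones form one of six algebras, each of which is realized by a local elliptic gauge. Inserting a factor $e^{3\zeta}$ in the transversality condition makes the conformal group exact, and the projective gauge attains the maximum of fifteen generators. The remaining residual diffeomorphisms cannot be made field independent. They are still symmetries of the path integral, once the ghosts are transformed as in \eqref{hd}. For the two maximal algebras the Ward identities take the linear form \eqref{wn} at every loop order, and under the stated infrared assumptions the conformal one gives the consistency relation \eqref{soft}.

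Several questions remain open. We have not shown that the infrared assumptions hold beyond the tree level, where logarithms of the soft momentum may appear. The conformal gauge should be convenient for this problem, as any violation of \eqref{soft} must come from large distances and cannot be due to a compensating transformation. One would also like to have fall-off conditions under which all ten or fifteen charges \eqref{charge} are finite and conserved, extending those given in \cite{kaya} for the dilatation. Finally, our classification does not cover transformations that change the time slicing, or parameters that depend on the fields in a local way.

\end{document}
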